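\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\C{\mathbb C}
\renewcommand\H{\mathbb H}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\tr{\operatorname{tr}}
\newcommand\sign{\operatorname{sign}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Sp{\mathrm{Sp}}
\let\eps=\varepsilon
\let\phy=\varphi
\numberwithin{equation}{section}
\numberwithin[\alph]{subsection}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[$\eta$-invariants of flat manifolds]
{Dedekind sums, $\eta$-invariants of flat manifolds,\\
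and hyperbolic manifolds with one cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\eta$-invariants of closed flat manifolds modulo integers. They are always multiples of $\frac13$, and all three classes occur in every dimension $4k-1$. The nonintegral values are Dedekind sums coming from the singular fibres of a Seifert fibration.

It follows that the conjecture of Farrell and Zdravkovska on orientable hyperbolic manifolds with one cusp, disproved by Long and Reid for flat three-manifolds, fails in every dimension $4k-1$. Using adiabatic limits, we also disprove its analogue for every quaternionic hyperbolic space.
\end{abstract}

\maketitle

The cusps of a complete hyperbolic manifold of finite volume have closed flat manifolds as cross-sections. Hamrick and Royster~\cite{HR} proved that every closed flat manifold is a boundary. Farrell and Zdravkovska~\cite{FZ} then conjectured that every such manifold \emph{bounds geometrically}, that is, it is the cusp cross-section of a hyperbolic manifold with exactly one cusp. This is true if one allows additional cusps, by McReynolds~\cite{Mc}. It is also true if the curvature only has to be close to $-1$, by Ontaneda~\cite{On}.

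Long and Reid~\cite{LR} found an obstruction. As in their argument, our hyperbolic manifolds are orientable. If a flat manifold $M$ of dimension $4k-1$ bounds geometrically, then the $\eta$-invariant $\eta(M)$ of its odd signature operator is an integer. Two of the six orientable flat three-manifolds violate this condition. Szczepa\'nski has asked for a classification of the flat manifolds with nonintegral $\eta$-invariant~\cite[Problem~13]{Sz1}. His computations for seven-manifolds with cyclic holonomy~\cite{Sz2} produced only integers. We know of no earlier example in a dimension above three.

Goette~\cite{Go} has extended the adiabatic limit formula of Bismut-Cheeger and Dai to Seifert fibrations. The singular fibres contribute generalised Dedekind sums, and this makes $\eta$-invariants computable when no bounding manifold is at hand. Similar sums appear for flat manifolds. Write $M=T/F$, where $T$ is a flat torus and $F$ is the holonomy group. We call $g\in F$ a \emph{screw element} if its linear part fixes exactly one line. The circles in $T$ parallel to this line define a Seifert fibration of $T/\langle g\rangle$, and with it a Dedekind sum $D(g)$, see Definition~\ref{D1}. Dually, each primitive vector $\xi$ of the dual lattice fibres a finite cover of $M$ over the circle. In Definition~\ref{D2}, we attach a rational number $S(\xi)$ to the monodromy $\phy_\xi$. Let $\Xi$ be a set of representatives for the $F$-orbits of primitive vectors.

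\begin{Theorem}[cf.\ \cite{Do}, \cite{Go}, \cite{Me}]\label{Thm1}
Let $M=T/F$ be a closed oriented flat manifold of dimension $4k-1$. Then $S(\xi)=0$ for all but finitely many $\xi$, and
$$\eta(M)=\frac{(-1)^k}{\#F}\sum_{g\text{ screw}}D(g)=\sum_{\xi\in\Xi}S(\xi)\;.$$
\end{Theorem}

This is a convenient arrangement of classical computations. The second expression controls denominators and leads to our first main result. Let $H^+_\xi$ denote the $+1$-eigenspace of $i*$ on the middle cohomology of the fibre belonging to $\xi$.

\begin{Theorem}\label{Thm2}
Every closed oriented flat manifold $M$ of dimension $4k-1$ satisfies
$$3\,\eta(M)\in\Z\;.$$
The number $\eta(M)$ is an integer if and only if the cube root of unity
$$\prod_{\xi\in\Xi}\det\bigl(\phy_\xi^*|_{H_\xi^+}\bigr)^2$$
equals $1$. This is always the case if $3$ does not divide $\#F$.
\end{Theorem}

The first expression in Theorem~\ref{Thm1} shows how to produce a denominator. The holonomy group has to be large enough to outweigh the number of singular fibres, and their contributions must not cancel.

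\begin{Theorem}\label{Thm3}
For every $k\ge1$, there exists a closed oriented flat manifold $M_k$ of dimension $4k-1$ with holonomy group $(\Z/3\Z)^k$ and
$$\eta(M_k)=\frac{(-2)^k}3\;.$$
There are at least $3^{(k-1)^2}/(96^k\,k!)$ homotopy types of such manifolds.
\end{Theorem}

Hence in each dimension $4k-1$, the $\eta$-invariants of flat manifolds take exactly the values $0$ and $\pm\frac13$ in $\R/\Z$.

\begin{Corollary}\label{Cor1}
None of the manifolds of Theorem~\ref{Thm3} bounds geometrically. If one of them is homeomorphic to a cusp cross-section of an orientable hyperbolic manifold of finite volume, then there is a second cusp whose holonomy group has order divisible by $3$.
\end{Corollary}

Along a quaternionic hyperbolic cusp, the cross-sections are almost flat and undergo the adiabatic limit of a Seifert fibration. Goette's theorem allows us to transfer our construction to this setting.

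\begin{Theorem}\label{Thm4}
For every $k\ge2$, there is a quaternionic cusp type of dimension $4k-1$, in the sense of section~\ref{D1s}, that is not homeomorphic to the cusp cross-section of any one-cusped quaternionic hyperbolic manifold of finite volume.
\end{Theorem}

Our methods say nothing about flat manifolds of other dimensions or about non-orientable hyperbolic manifolds. Nor do we claim that a flat manifold with integral $\eta$-invariant bounds geometrically.

Section~\ref{A} contains the definitions of $D(g)$ and $S(\xi)$ and the proof of Theorem~\ref{Thm1}. Theorem~\ref{Thm2} is proved in section~\ref{B}. In section~\ref{C}, we construct the spaces $M_k$ and deduce Theorem~\ref{Thm3} and Corollary~\ref{Cor1}. Quaternionic cusps are treated in section~\ref{D}.

\section{Two Formulas for the $\eta$-Invariant of a Flat Manifold}\label{A}

Let $V$ be an oriented Euclidean space of dimension $4k-1$, and let $M=\Gamma\backslash V$ be a closed oriented flat manifold. By Bieberbach's theorems~\cite{Ch}, the translations in $\Gamma$ form a lattice $\Lambda$. The finite group $F=\Gamma/\Lambda$ acts freely on $T=V/\Lambda$ by maps
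$$g(x)=\bar gx+b_g\qquad\text{with}\qquad\bar g\in\mathrm{SO}(V)\;.$$
Moreover, homotopy equivalent flat manifolds are affinely diffeomorphic. We regard elements of the dual lattice $\Lambda^*$ both as linear forms on $V$ and as homomorphisms $T\to\R/\Z$.

\subsection{Seifert Fibrations and Dedekind Sums}
Let $g$ be a screw element, and let $v$ generate $\Lambda\cap\ker(\bar g-1)$. The circle $S^1=\R v/\Z v$ acts on $T$ and commutes with $g$, so
$$T/\langle g\rangle\longrightarrow(T/S^1)/\langle g\rangle$$
is a Seifert fibration. We orient $v^\perp$ such that $\R v\oplus v^\perp=V$ as oriented spaces, and we let $\theta_1,\dots,\theta_{2k-1}$ denote the rotation angles of $\bar g$ on $v^\perp$. The fixed points $x$ of $g$ in $T/S^1$ are isolated. On the circle over $x$, the element $g$ acts as translation by $t_xv$ with $t_x\notin\Z$.

\begin{Definition}\label{D1}
The \emph{Dedekind sum} of the screw element $g$ is
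$$D(g)=\sum_{x\in(T/S^1)^g}\cot(\pi t_x)\prod_{l=1}^{2k-1}\cot\frac{\theta_l}2\;.$$
\end{Definition}

Replacing $v$ by $-v$ changes the sign of both $\cot(\pi t_x)$ and the product. Thus $D(g)$ depends only on $g$ and the oriented affine structure.

\begin{Lemma}\label{L1}
Let $\xi\in\Lambda^*$ be the primitive $\bar g$-invariant vector with $\xi(v)>0$. Then $\beta=\xi(b_g)$ is nonzero in $\R/\Z$, and
$$D(g)=\cot(\pi\beta)\prod_{l=1}^{2k-1}2\sin\theta_l\;.$$
\end{Lemma}

\begin{proof}
The subtorus $(\bar g-1)T$ has codimension one and lies in the connected group $\ker\xi\subset T$, so the two agree. Hence $x\mapsto g(x)-x$ induces a covering map $T/S^1\to\xi^{-1}(\beta)$. Since $g$ acts freely, we have $\beta\ne0$.

The fixed points in $T/S^1$ are the preimages of $S^1\cap\xi^{-1}(\beta)$. With $m=\xi(v)$, it follows that $t_x$ takes each of the $m$ values $(\beta+j)/m$ equally often. The number of fixed points is
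$$\det\bigl((1-\bar g)|_{v^\perp}\bigr)=\prod_l4\sin^2\frac{\theta_l}2\;.$$
The claim now follows from $\sum_{j=0}^{m-1}\cot\frac{\pi(\beta+j)}m=m\cot(\pi\beta)$.
\end{proof}

\subsection{The Dual Fibrations and their Monodromy}\label{A2}
Let $\xi\in\Lambda^*$ be primitive. We split $V=\R\times V_\xi$ orthogonally, where $\xi$ is the first coordinate and $V_\xi=\ker\xi$ carries the induced orientation. Let $F_\xi\subset F$ be the stabiliser of $\xi$. Then
$$\psi(g)=e^{2\pi i\,\xi(b_g)}$$
is a character of $F_\xi$, whose order we call $d$.

Let $\Gamma_\xi$ consist of those $\gamma\in\Gamma$ with $\xi\circ\gamma=\xi$ on $V$. Then $X_\xi=\Gamma_\xi\backslash V_\xi$ is a closed oriented flat manifold of dimension $4k-2$ with holonomy group $\ker\psi$. An element $\gamma_\xi\in\Gamma$ with $\xi\circ\gamma_\xi=\xi+\frac1d$ induces an isometry $\phy_\xi$ of $X_\xi$, and $T/F_\xi$ is its mapping torus.

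We represent $H^{2k-1}(X_\xi;\C)$ by the $\ker\psi$-invariant constant forms on $V_\xi$. The Hodge star of $V_\xi$ defines an involution $J=i*$ on constant forms of degree $2k-1$. Its eigenspaces $H^\pm_\xi\subset H^{2k-1}(X_\xi;\C)$ are complex conjugate to each other. They are preserved by $\phy_\xi^*$, and $(\phy_\xi^*)^d=1$.

\begin{Definition}\label{D2}
For $j\in\Z$, let $\tau_\xi(j)\in\Z$ be the trace of $J$ on the $e^{-2\pi ij/d}$-eigenspace of $\phy_\xi^*$ in $H^{2k-1}(X_\xi;\C)$. We put
$$S(\xi)=-\sum_{j=1}^{d-1}\tau_\xi(j)\,\frac jd\;.$$
\end{Definition}

Complex conjugation shows that $\tau_\xi(-j)=-\tau_\xi(j)$. Replacing $\xi$ by $-\xi$ inverts $\phy_\xi$ and changes the sign of $J$. Therefore
\begin{equation}\label{E1}
S(-\xi)=S(\xi)\qquad\text{and}\qquad
e^{2\pi iS(\xi)}=\frac{\det(\phy_\xi^*|_{H^+_\xi})}{\det(\phy_\xi^*|_{H^-_\xi})}
=\det\bigl(\phy_\xi^*|_{H^+_\xi}\bigr)^2\;.
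\end{equation}

For $g\in F_\xi$, let $\sigma_\xi(g)$ be the trace of $J\bar g^*$ on all constant complex $(2k-1)$-forms on $V_\xi$. We decompose $V_\xi$ into invariant planes with rotation angles $\theta_l$. Only forms of degree one on each plane contribute to this trace, because the other summands are moved by $*$. As in the $G$-signature theorem, we obtain
\begin{equation}\label{E2}
\sigma_\xi(g)=\prod_{l=1}^{2k-1}\bigl(e^{i\theta_l}-e^{-i\theta_l}\bigr)\;.
\end{equation}
The eigenspace in Definition~\ref{D2} consists of the constant forms $\alpha$ with $\psi(g)^j\,\bar g^*\alpha=\alpha$ for all $g\in F_\xi$. Hence
\begin{equation}\label{E3}
\tau_\xi(j)=\frac1{\#F_\xi}\sum_{g\in F_\xi}\psi(g)^j\,\sigma_\xi(g)\;.
\end{equation}
By~\eqref{E2}, only screw elements contribute. Each of them fixes just two primitive vectors, so $\tau_\xi=0$ for all but finitely many $\xi$.

\subsection{The Spectrum}
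We use Fourier series, as Donnelly~\cite{Do} does for the signature operator and Miatello and Podest\'a~\cite{MP} do for Dirac operators.

\begin{proof}[Proof of Theorem~\ref{Thm1}]
By~\cite[section~4]{APS}, the invariant $\eta(M)$ is the $\eta$-invariant of $*d$ on coexact $(2k-1)$-forms. On $T$, these are spanned by the forms $e^{2\pi ij\xi}\alpha$. Here $\xi$ is primitive, $j\ge1$, and $\alpha$ is a constant $(2k-1)$-form on $V_\xi$. We have
$$*d\bigl(e^{2\pi ij\xi}\alpha\bigr)=2\pi j|\xi|\;e^{2\pi ij\xi}J\alpha\;.$$
The $F$-invariant forms belonging to the orbit of $j\xi$ correspond to the $F_\xi$-invariant forms $e^{2\pi ij\xi}\alpha$. Thus the $\eta$-function of $M$ is
$$\sum_{\xi\in\Xi}(2\pi|\xi|)^{-s}\sum_{j\ge1}\tau_\xi(j)\,j^{-s}\;.$$
The Hurwitz zeta function satisfies $\zeta(0,a)=\frac12-a$, and $\tau_\xi$ is odd and $d$-periodic. So the inner sum has the value $S(\xi)$ at $s=0$. This is the second formula.

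Now let $g$ be any orientation preserving isometry of $T$ without fixed points. Only $\bar g$-invariant vectors $\xi$ contribute to the equivariant $\eta$-invariant $\eta_g(T)$. By~\eqref{E2}, it vanishes if $\dim\ker(\bar g-1)>1$. Otherwise, the two vectors $\pm\xi$ give the series
$$(2\pi|\xi|)^{-s}\,\sigma_\xi(g)\sum_{j\ge1}2i\sin(2\pi j\beta)\,j^{-s}\;,$$
where $\beta=\xi(b_g)$. Its value at $s=0$ is
\begin{equation}\label{E4}
\eta_g(T)=i\,\sigma_\xi(g)\cot(\pi\beta)=(-1)^k\cot(\pi\beta)\prod_l2\sin\theta_l\;.
\end{equation}
The first formula follows from Lemma~\ref{L1} by averaging over $F$.
\end{proof}

\section{A proof of the integrality Theorem}\label{B}

We prove Theorem~\ref{Thm2} in three steps. A Galois argument shows that the denominator of $\eta(M)$ divides $24$. If $F$ is a $2$-group, we remove the denominator using a parity property of free involutions. Differential characters then reduce the $2$-primary part of the general case to this one.

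\subsection{Galois Symmetry}

\begin{Proposition}\label{P1}
For each primitive $\xi$, we have $24\,S(\xi)\in\Z$. If $F$ is a $2$-group and $d=2^c$, then
\begin{equation}\label{E5}
S(\xi)=\frac12\sum_{a=2}^c\tau_\xi\Bigl(\frac d{2^a}\Bigr)\;.
\end{equation}
\end{Proposition}

\begin{proof}
Each $\bar g$ with $g\in F_\xi$ preserves the lattice $\Lambda\cap V_\xi$. By~\eqref{E2},
\begin{equation}\label{E6}
\sigma_\xi(g)^2=-\det\bigl((1-\bar g^2)|_{V_\xi}\bigr)\in\Z\;.
\end{equation}
Let $\zeta$ be a primitive root of unity of order $4\,\#F$, and let $r$ be prime to this order. The automorphism $\zeta\mapsto\zeta^r$ of $\Q(\zeta)$ maps $\sigma_\xi(g)$ to $\pm\sigma_\xi(g)$. Applying its square to~\eqref{E3} gives $\tau_\xi(r^2j)=\tau_\xi(j)$. Therefore $r^2S(\xi)\equiv S(\xi)$ mod $\Z$.

The denominator $n$ of $S(\xi)$ divides $d$, and every unit modulo $n$ is represented by some $r$ as above. So all units modulo $n$ have square $1$, which means that $n$ divides $24$.

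Now let $F$ be a $2$-group. If $\sigma_\xi(g)\ne0$, then the characteristic polynomial of $\bar g$ on $V_\xi$ is a product of cyclotomic polynomials $\Phi_{2^a}$ with $a\ge2$. Each of them takes the value $2$ at $\pm1$. Hence the determinant in~\eqref{E6} is a power of $4$, and $\sigma_\xi(g)\in i\Z$. The same Galois argument now gives
$$\tau_\xi(rj)=(-1)^{\frac{r-1}2}\,\tau_\xi(j)\qquad\text{for all odd }r\;.$$
In Definition~\ref{D2}, write $j/d=r/2^a$ with $r$ odd. The term with $a=1$ vanishes because $\tau_\xi$ is odd. For $a\ge2$, we have $1-3+5-\dots-(2^a-1)=-2^{a-1}$, and~\eqref{E5} follows.
\end{proof}

\subsection{Pairs of Free Involutions}

\begin{Lemma}\label{L2}
Let $X$ be a closed connected oriented manifold of dimension $4k-2$. Let $\rho_+$ and $\rho_-$ be orientation reversing involutions of $X$ without fixed points. Assume that the characteristic polynomial of $(\rho_-\rho_+)^*$ on $H^{2k-1}(X;\Q)$ is of the form
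$$f=\prod_{a\ge0}\Phi_{2^a}^{n_a}\;.$$
Then $n_a$ is even for all $a\ge2$.
\end{Lemma}

\begin{proof}
The lattice $H^{2k-1}(X;\Z)/\text{torsion}$ has even rank $2r$. The bilinear forms
$$(x,y)\longmapsto(x\cup\rho_\pm^*y)[X]$$
are unimodular. They are symmetric because $\rho_\pm$ reverses the orientation. They are even by a theorem of Bredon~\cite[chapter~VII.7]{Br}. Indeed, Steenrod's external square shows that $x\cup\rho_\pm^*x$ is pulled back from $X/\rho_\pm$ modulo $2$, and the projection has degree $2$.

Let $B_\pm$ be the matrices of these forms. Then $B_+^{-1}B_-$ is the matrix of $(\rho_-\rho_+)^*$, so $f(u)=\pm\det(uB_+-B_-)$. Because both forms are even, we can write $uB_+-B_-=U+U^t$ over $\Z[u]$. The matrix $K=U-U^t$ and its adjugate $K^\#$ are skew-symmetric. Modulo $4$, we find
\begin{align*}
\det(K+2U^t)&\equiv\det K+2\tr(K^\#U^t)\\
&=\det K-\tr(K^\#K)=(1-2r)\operatorname{Pf}(K)^2\;.
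\end{align*}
Thus $f\equiv\pm\operatorname{Pf}(K)^2$ mod $4$. Since $f\equiv(u+1)^{2r}$ mod $2$, we have $\operatorname{Pf}(K)\equiv(u+1)^r$ mod $2$. As $f$ is monic, this implies
\begin{equation}\label{E7}
f\equiv(u+1)^{2r}\quad\text{mod }4\;.
\end{equation}

We invert $u+1$ and put $y=u/(u+1)^2$. Modulo $4$, we have
$$\frac{\Phi_1}{u+1}\equiv1+\frac2{u+1}\;,\qquad\frac{\Phi_2}{u+1}=1\;,\qquad
\frac{\Phi_{2^a}}{(u+1)^{2^{a-1}}}\equiv1+2y^{2^{a-2}}$$
for $a\ge2$. So~\eqref{E7} becomes
$$\frac{n_0}{u+1}+\sum_{a\ge2}n_a\,y^{2^{a-2}}=0\quad\in\quad\mathbb F_2(u)\;.$$
The functions $\frac1{u+1},y,y^2,y^4,\dots$ have poles of different orders at $u=1$. Hence all coefficients vanish in $\mathbb F_2$.
\end{proof}

\begin{Proposition}\label{P2}
If $F$ is a $2$-group, then $\eta(M)\in\Z$.
\end{Proposition}

\begin{proof}
We use the second formula of Theorem~\ref{Thm1}. If $\xi$ and $-\xi$ lie in different $F$-orbits, then these two orbits contribute $2S(\xi)$ by~\eqref{E1}. This is an integer by~\eqref{E5}.

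Otherwise, choose $\gamma_+\in\Gamma$ whose linear part maps $\xi$ to $-\xi$, and put $\gamma_-=\gamma_\xi\gamma_+$. Both elements preserve the splitting $V=\R\times V_\xi$, normalise $\Gamma_\xi$, and act on $\R$ as reflections. Their squares lie in $\Gamma_\xi$. So they induce orientation reversing involutions $\rho_\pm$ of $X_\xi$ with $\rho_-\rho_+=\phy_\xi$. These involutions are free, because $\Gamma$ acts freely and a reflection of $\R$ has a fixed point.

By Lemma~\ref{L2}, the eigenvalue $e^{-2\pi i/2^a}$ of $\phy_\xi^*$ has even multiplicity for $a\ge2$. The trace of an involution on a space of even dimension is even. Hence all terms $\tau_\xi(d/2^a)$ in~\eqref{E5} are even, and $S(\xi)\in\Z$.
\end{proof}

\subsection{Coverings of Odd Degree}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
An oriented flat manifold has vanishing Pontrjagin numbers, and its Stiefel-Whitney numbers vanish by~\cite{HR}. By Wall's theorem~\cite{Wa}, we have $M=\partial W$ with $W$ compact and oriented.

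The Hirzebruch polynomial $L_k$ has odd denominators~\cite[Lemma~1.5.2]{Hi}. Choose an odd integer $c$ such that $P=cL_k$ is an integral polynomial in the Pontrjagin classes. Cheeger and Simons~\cite{CS} associate to $P$ a differential character $\hat P$. It is natural under pullback of bundles with connection, and its value on a boundary $\partial z$ is $\int_zP$ modulo $\Z$. For a metric on $W$ that is a product near $M$, the signature theorem of~\cite{APS} reads
\begin{equation}\label{E8}
\sign(W)=\int_WL_k-\eta(M)\;.
\end{equation}
Hence $c\,\eta(M)\equiv\hat P(TM\oplus\R)[M]$ mod $\Z$.

Let $F_2\subset F$ be a Sylow $2$-subgroup, of odd index $q$. The same congruence holds for the covering space $T/F_2$ of $M$. By naturality and Proposition~\ref{P2},
$$qc\,\eta(M)\equiv c\,\eta(T/F_2)\equiv0\quad\text{mod }\Z\;.$$
Theorem~\ref{Thm1} and Proposition~\ref{P1} give $24\,\eta(M)\in\Z$. Since $qc$ is odd, we conclude that $3\,\eta(M)\in\Z$.

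By~\eqref{E1}, the product in the theorem equals $e^{2\pi i\eta(M)}$. Finally, each $d$ divides $\#F$, so $\#F\cdot\eta(M)\in\Z$. This proves the last claim.
\end{proof}

\section{The Spaces $M_k$}\label{C}

Our examples are iterated torus bundles, in which the holonomy of each stage is dictated by a translation in the previous one. Towers of this kind with circles as fibres are familiar from real Bott manifolds and from the examples of Lee and Szczarba~\cite{LS}. We use elliptic curves instead. We take them in pairs, so that all singular fibres contribute with the same sign.

\subsection{Description as a Seifert Fibration}\label{C1}
Let $\omega=e^{2\pi i/3}$ and $E=\C/\Z[\omega]$. The point $\eps=(1-\omega)^{-1}\in E$ has order $3$, and it generates the group of fixed points of $\omega$. Consider the torus
$$T=\R/\Z\times E\times(E^2)^{k-1}$$
of dimension $4k-1$, with coordinates $(t,z_1,z_2,w_2,\dots,z_k,w_k)$.

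Let $F=(\Z/3\Z)^k$. For $2\le j\le k$, choose any linear form $\ell_j\colon F\to\Z/3\Z$ that does not involve the $j$-th coordinate. We let $a=(a_1,\dots,a_k)\in F$ act by
\begin{equation}\label{E9}
t\mapsto t+\frac{a_1}3\;,\qquad
z_j\mapsto\omega^{a_j}z_j+a_{j+1}\,\eps\;,\qquad
w_j\mapsto\omega^{a_j}w_j+\ell_j(a)\,\eps\;,
\end{equation}
where $a_{k+1}=0$. This is a group action because $\omega\eps=\eps$. It preserves the orientation, and its linear part is faithful.

The action is free. For $a\ne0$, let $a_j$ be the first nonzero coordinate. If $j=1$, then $a$ moves $t$. If $j>1$, then $a$ translates $z_{j-1}$ by $a_j\eps\ne0$. Thus
$$M_{k,\ell}=T/F$$
is an oriented flat manifold with holonomy group $F$, and we put $M_k=M_{k,0}$. Forgetting $t$ defines a Seifert fibration $M_{k,\ell}\to E^{2k-1}/F$.

\subsection{The $\eta$-invariant and the homotopy types}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
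The screw elements are the $2^k$ elements with all $a_j=\pm1$. Each of them has $3^{2k-1}$ fixed points in $E^{2k-1}$, and $t_x=a_1/3$ at all of these. Hence
$$D(a)=3^{2k-1}\prod_{j=1}^k\cot^2\frac{\pi a_j}3=3^{k-1}\;.$$
By Theorem~\ref{Thm1},
$$\eta(M_{k,\ell})=\frac{(-1)^k}{3^k}\cdot2^k\cdot3^{k-1}=\frac{(-2)^k}3\;.$$

There are $3^{(k-1)^2}$ choices of $\ell$. Suppose that $M_{k,\ell}$ and $M_{k,\ell'}$ are homotopy equivalent. Then an affine automorphism of $T$ conjugates the two actions, up to an automorphism $\alpha$ of $F$. Its linear part permutes the isotypical components of the real holonomy representation, which are $\R$, $\C$ and the $k-1$ copies of $\C^2$. Hence $\alpha$ is a signed permutation of the coordinates.

An element $a$ with $a_j=0$ acts on the $j$-th factor $E^2$ as translation by $(a_{j+1}\eps,\ell_j(a)\eps)$. The linear part above maps this vector to the corresponding translation vector of $\alpha(a)$. On the fixed points of $\omega$ in $E^2$, it is given by one of the $48$ elements of $\mathrm{GL}_2(\mathbb F_3)$. So $\ell'$ is determined by $\ell$, $\alpha$ and $k-1$ such matrices. Each homotopy type therefore occurs at most $2^k\,k!\,48^{k-1}\le96^k\,k!$ times.
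\end{proof}

\begin{Remark}
If $F$ has exponent $3$, then $D(g)=\pm3^{k-1}$ for every screw element by Lemma~\ref{L1}. So $\eta(M)$ is an integer whenever $\#F<3^k$. Among groups of exponent $3$, the holonomy groups in Theorem~\ref{Thm3} are as small as possible.
\end{Remark}

\subsection{Hyperbolic cusps}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
We recall the argument of Long and Reid~\cite{LR}. Let $W$ be obtained by truncating the cusps of an oriented hyperbolic $4k$-manifold of finite volume, with cross-sections $C_1,\dots,C_r$. The metric on a cusp is conformal to a product, so $W$ carries a locally conformally flat metric that is a product near the boundary. Its Pontrjagin forms vanish, and~\eqref{E8} gives
$$\sum_{i=1}^r\eta(C_i)=-\sign(W)\in\Z\;.$$
If $C_1$ is homeomorphic to $M_{k,\ell}$, then it is affinely diffeomorphic to $M_{k,\ell}$. By the first formula of Theorem~\ref{Thm1}, we have $\eta(C_1)=\pm2^k/3$. Hence $\eta(C_i)\notin\Z$ for some $i\ne1$. By Theorem~\ref{Thm2}, the order of the holonomy group of $C_i$ is divisible by $3$.
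\end{proof}

\section{Adiabatic limits of quaternionic cusps}\label{D}

We deform a variant of $M_k$ into almost flat manifolds. By the adiabatic limit theorem, the denominator $3$ survives if the curvature of the resulting Seifert fibration is sufficiently divisible.

\subsection{The integrality conditions}\label{D1s}
Let $k\ge2$ and $c>0$. The quaternionic Heisenberg group is $N=\Im\H\times\H^{k-1}$ with the product
\begin{equation}\label{E10}
(z,y)\,(z',y')=\Bigl(z+z'+c\,\Im\sum_j\bar y_jy'_j\,,\;y+y'\Bigr)\;.
\end{equation}
An element $(U,q)\in\Sp(k-1)\cdot\Sp(1)$ acts by the automorphism $(z,y)\mapsto(qz\bar q,Uy\bar q)$. Different values of $c$ give equivariantly isomorphic groups.

A \emph{quaternionic cusp type} is a quotient $C=\Gamma\backslash N$ by a discrete, cocompact, torsion-free subgroup $\Gamma\subset N\rtimes(\Sp(k-1)\cdot\Sp(1))$. The cusp cross-sections of quaternionic hyperbolic $4k$-manifolds of finite volume are of this form. The cosets of the centre of $N$ define a Seifert fibration of $C$ over a flat orbifold, with flat totally geodesic fibres. In the cross-section $C_h$ at height $h$, lengths are scaled by $e^{-2h}$ along the fibres and by $e^{-h}$ horizontally. Up to a global factor, the limit $h\to\infty$ is thus the adiabatic limit.

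Let $R\to C$ be the bundle $(\R\oplus TC)\otimes\C$, with the flat connection that makes left invariant vector fields parallel.

\begin{Lemma}\label{L3}
If $C$ is the cross-section of the only cusp of a quaternionic hyperbolic $4k$-manifold $W$ of finite volume, then
$$\lim_{h\to\infty}(k+1)\,\eta(C_h)=0\qquad\text{and}\qquad
\lim_{h\to\infty}\eta(C_h,R)=0\qquad\text{in }\R/\Z\;.$$
\end{Lemma}

\begin{proof}
Truncate $W$ at height $h$. We apply the Gauss-Bonnet theorem, and the index theorem of~\cite{APS} for the signature operator, both untwisted and twisted by $TW\otimes\C$. For this, we deform the metric to a product near $C_h$, and the twisting connection to the flat connection of $R$. All horospheres are homogeneous and congruent. So the resulting boundary integrands are multiples of the volume form of $C_h$, with factors independent of $h$, and their integrals tend to $0$. The kernel terms are integers, because the boundary operator consists of two copies of the odd signature operator.

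Thus the Euler form of $W$ integrates to the integer $\chi(W)$. The compact dual $\H P^k$ has Euler number $k+1$. By Hirzebruch's proportionality principle~\cite{Hi}, the invariants $\eta(C_h)$ and $\eta(C_h,R)$ converge in $\R/\Z$ to
$$\frac{\chi(W)}{k+1}\,\sign(\H P^k)\qquad\text{and}\qquad
\frac{\chi(W)}{k+1}\,\sign(\H P^k,T\H P^k\otimes\C)\;.$$
The twisted signature on the right vanishes. Indeed, the normalised elliptic genus of a homogeneous spin manifold is constant by Hirzebruch and Slodowy~\cite{HS}, and this number is half its first non-constant coefficient.
\end{proof}

\subsection{Construction of the cusp types}
Let $\cO=\Z[\omega]+\Z[\omega]\,\mathbf j\subset\H$. This is a subring that is closed under conjugation. The map
$$(t,z_1,z_2,w_2,\dots)\longmapsto
\Bigl(\tfrac{\sqrt3}2\,t\,i+z_1\mathbf j\,,\;z_2+w_2\mathbf j\,,\;\dots\Bigr)$$
identifies the torus $T$ of section~\ref{C1} with $Z\times A$, where
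$$Z=\Im\H/\Im\cO\qquad\text{and}\qquad A=(\H/\cO)^{k-1}\;.$$
We keep the action~\eqref{E9} of $F=(\Z/3\Z)^k$ on $t$ and $z_1$. For $j\ge2$, we replace it by
$$z_j\mapsto\omega^{a_j+a_1}z_j+a_{j+1}\,\eps\;,\qquad w_j\mapsto\omega^{a_j-a_1}w_j\;.$$
The new action is free for the same reason as before. The linear part of $a$ is the action of $(U,q)$ with $U=\operatorname{diag}(\omega^{a_2},\dots,\omega^{a_k})$ and $q=\omega^{-a_1}$. The only screw elements are $\pm(1,0,\dots,0)$, and each has Dedekind sum $(-3)^{k-1}$. By Theorem~\ref{Thm1},
\begin{equation}\label{E11}
\eta(T/F)=-\frac23\;.
\end{equation}

The fundamental group of $T/F$ is a set of pairs $((z,y),a)$ with $y\in\frac13\cO^{k-1}$. Let $m\ge1$ be an integer and put $c=9m$. For such $y$ and $y'$, the correction term in~\eqref{E10} lies in the lattice $\Im\cO$. So the same set is also a discrete cocompact subgroup of $N\rtimes F$. We obtain an action of $F$ on the nilmanifold
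$$Y_m=(\Im\cO\times\cO^{k-1})\backslash N\;.$$
This is a principal $Z$-bundle over $A$, and its curvature is $m$ times a fixed integral form. We put $Y_0=T$.

Each component of the fixed set $A^a$ contains a point of $\frac13\cO^{k-1}$. The action of $a$ on the fibre over such a point does not depend on $m$, again because the correction term lies in $\Im\cO$. Along the component, the actions on the fibres form a continuous family of affine maps of order $3$, so they are conjugate under translations. It follows that $F$ acts freely on $Y_m$. Hence $Y_m/F$ is a quaternionic cusp type for $m\ge1$.

\subsection{The Contributions from the Singular Fibres}
For a subgroup $G\subset F$, let $\eta_\infty(Y_m/G)$ denote the adiabatic limit of the $\eta$-invariant for the Seifert fibration $Y_m/G\to A/G$. We allow any $F$-invariant metric that lifts to a left invariant metric.

\begin{Proposition}\label{P3}
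If $m$ is sufficiently divisible, then $\eta_\infty(Y_m/G)-\eta(T/G)$ is an algebraic integer for all $G\subset F$ and all such metrics.
\end{Proposition}

\begin{proof}
The base has even dimension. By~\cite[Corollary~1.10]{Go}, the limit exists, and modulo $\Z$ it is the integral of the orbifold $\hat L$-form times the orbifold $\eta$-form over the inertia orbifold of $A/G$. This integral is the average over $a\in G$ of integrals over the fixed sets $A^a$. Since $A$ is flat, the $\hat L$-form on $A^a$ is an algebraic constant.

The fibres are totally geodesic. By~\cite[Theorem~1.11]{Go}, the $\eta$-form on $A^a$ is obtained from the Taylor series in $X$ of the equivariant $\eta$-invariant of $a\,e^{-X}$ on $Z$, by substituting for $X$ the curvature divided by $2\pi i$. Here $X$ is an infinitesimal translation commuting with $a$. For $a=0$, one uses the infinitesimally equivariant $\eta$-invariant instead.

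If $a_1=0$, then $a$ acts on the fibres by translations, and the $\eta$-form vanishes. For $a\ne0$, this was seen in the proof of Theorem~\ref{Thm1}. For $a=0$, consider a single Fourier mode on $Z$. There, the integrand defining the $\eta$-form is an odd element of the Clifford algebra generated by $X$ and the wave vector. These span at most a plane, so its trace is zero.

If $a_1\ne0$, then $e^{-X}$ translates the coordinate $t$ by some number $s$. By~\eqref{E4}, the equivariant $\eta$-invariant is
$$-2\sin\frac{2\pi a_1}3\,\cot\Bigl(\frac{\pi a_1}3+\pi s\Bigr)\;.$$
Its Taylor coefficients in $\pi s$ are algebraic. We have to replace $\pi s$ by $\frac m{2i}$ times an integral two-form that depends neither on $m$ nor on the metric.

Altogether, $\eta_\infty(Y_m/G)\equiv P_G(m)$ mod $\Z$ for a polynomial $P_G$ with algebraic coefficients. The computation also applies to $m=0$. In that case, all metrics in the adiabatic family are flat, and the $\eta$-invariant is constant by Theorem~\ref{Thm1}. Hence $P_G(0)\equiv\eta(T/G)$ mod $\Z$. If $m$ is sufficiently divisible, then $P_G(m)-P_G(0)$ is an algebraic integer for each of the finitely many $G$.
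\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm4}]
Choose $m$ as in Proposition~\ref{P3}, and suppose that $Y_m/F$ is homeomorphic to the cross-section $C$ in Lemma~\ref{L3}. Infranilmanifolds with isomorphic fundamental groups are affinely diffeomorphic~\cite{LRa}. So we may identify $C$ with $Y_m/F$, up to orientation. By~\eqref{E11}, the first condition of Lemma~\ref{L3} says that $\frac23(k+1)$ is an algebraic integer. Hence $3$ divides $k+1$.

Let $\chi_1,\dots,\chi_{2k-1}$ be the characters by which $F$ rotates the complex coordinates of $T$, and put $G_l=\ker\chi_l$. The flat bundle $R$ is associated with the representation
$$2+\sum_{l=1}^{2k-1}(\chi_l+\bar\chi_l)=(3-2k)+\sum_{l=1}^{2k-1}\C[F/G_l]\;.$$
Therefore
$$\lim_{h\to\infty}\eta(C_h,R)=(3-2k)\,\eta_\infty(Y_m/F)+\sum_{l=1}^{2k-1}\eta_\infty(Y_m/G_l)\;.$$
The groups $G_l$ contain no screw elements, so $\eta(T/G_l)=0$. The second condition of Lemma~\ref{L3} now says that $\frac23(3-2k)$ is an algebraic integer. Hence $3$ also divides $k$, which is a contradiction.
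\end{proof}

\begin{thebibliography}{APS}

\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem[Br]{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Ch]{Ch} L.~S. Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.

\bibitem[CS]{CS} J. Cheeger, J. Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem[Do]{Do} H. Donnelly, \emph{Eta invariants for $G$-spaces}, Indiana Univ. Math. J. 27 (1978), 889--918.

\bibitem[FZ]{FZ} F.~T. Farrell, S. Zdravkovska, \emph{Do almost flat manifolds bound?}, Michigan Math. J. 30 (1983), 199--208.

\bibitem[Go]{Go} S. Goette, \emph{Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds}, J. Eur. Math. Soc. 16 (2014), 2499--2555; numbering as in arXiv:1108.5614.

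\bibitem[HR]{HR} G.~C. Hamrick, D.~C. Royster, \emph{Flat Riemannian manifolds are boundaries}, Invent. Math. 66 (1982), 405--413.

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

\bibitem[HS]{HS} F. Hirzebruch, P. Slodowy, \emph{Elliptic genera, involutions, and homogeneous spin manifolds}, Geom. Dedicata 35 (1990), 309--343.

\bibitem[LRa]{LRa} K.~B. Lee, F. Raymond, \emph{Rigidity of almost crystallographic groups}, Contemp. Math. 44 (1985), 73--78.

\bibitem[LS]{LS} R. Lee, R.~H. Szczarba, \emph{On the integral Pontrjagin classes of a Riemannian flat manifold}, Geom. Dedicata 3 (1974), 1--9.

\bibitem[LR]{LR} D.~D. Long, A.~W. Reid, \emph{On the geometric boundaries of hyperbolic 4-manifolds}, Geom. Topol. 4 (2000), 171--178.

\bibitem[Mc]{Mc} D.~B. McReynolds, \emph{Controlling manifold covers of orbifolds}, Math. Res. Lett. 16 (2009), 651--662.

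\bibitem[Me]{Me} W. Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonner Math. Schriften 53 (1972).

\bibitem[MP]{MP} R.~J. Miatello, R.~A. Podest\'a, \emph{The spectrum of twisted Dirac operators on compact flat manifolds}, Trans. Amer. Math. Soc. 358 (2006), 4569--4603.

\bibitem[On]{On} P. Ontaneda, \emph{Riemannian hyperbolization}, Publ. Math. IH\'ES 131 (2020), 1--72; see also arXiv:1110.6374, Corollary~7.

\bibitem[Sz1]{Sz1} A. Szczepa\'nski, \emph{Problems on Bieberbach groups and flat manifolds}, Geom. Dedicata 120 (2006), 111--118; arXiv:math/0507355.

\bibitem[Sz2]{Sz2} A. Szczepa\'nski, \emph{Eta invariants for flat manifolds}, Ann. Global Anal. Geom. 41 (2012), 125--138.

\bibitem[Wa]{Wa} C.~T.~C. Wall, \emph{Determination of the cobordism ring}, Ann. of Math. 72 (1960), 292--311.

\end{thebibliography}
\end{document}
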